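# Doubly Logarithmic Bounds on the Communication Cost of Bayesian Agreement on Decisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many bits two Bayesian agents with a common prior must exchange before both regard the same action as optimal to within $\varepsilon$, with probability at least $1-\delta$. The best published bound is $O(1/(\varepsilon\delta))$, attained by exchanging best responses. For a choice between two actions and any fixed $\delta$, we show that $\Theta(\log\log(1/\varepsilon))$ bits are necessary and sufficient. The upper bound holds for every prior, however dependent the observations are, and uses only private randomness. Its proof combines a decomposition of the utility matrix under the cut norm with a randomization in which rare observations of one agent determine the preference of the other. The same rate governs how long a bet can look profitable to both of its sides. It also holds for every fixed finite decision problem about a binary state that has no dominant action.

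## I. Introduction

### A. Agreement on decisions

Two agents, Alice and Bob, share a prior and a utility function, and each holds a private observation. They exchange messages and then name an action. They *agree* if each of them, given his or her own observation and the conversation, expects to lose at most $\varepsilon$ by taking this action instead of the best one. We ask how long the conversation must be for agreement to hold with probability $1-\delta$ under the least favorable prior.

Aaronson [1] raised this type of question for agreement on a numerical expectation. He proved an upper bound polynomial in $1/\varepsilon$ and asked whether it is tight. For agreement on an action, Collina et al. [2] showed that $O(1/(\varepsilon\delta))$ messages suffice. To our knowledge, the optimal dependence on $\varepsilon$ has remained open even for two actions, where neither a better upper bound nor a lower bound growing with $1/\varepsilon$ has been published.

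We settle the two-action case. Section III shows that
$$O\Big(\frac{1}{\delta^2}\log\frac{2}{\delta}\cdot\log\log\frac{1}{\varepsilon\delta}\Big)$$
bits suffice for every prior. Section IV shows that $(1-o(1))\log\log(1/\varepsilon)$ bits are necessary for every fixed $\delta<1$. Section V extends the result to any number of actions, provided that no three of them are ever nearly tied for the optimum. Our results do not resolve Aaronson's original question about numerical expectations.

### B. Method of analysis

The likelihood of a conversation factors as $p(x)q(y)$, where $x$ and $y$ are the two observations. Alice's posterior depends only on $q$, and Bob's only on $p$. It is enough to reach agreement with probability $\Omega(\delta^2)$, since a failed attempt leaves a new prior on which the agents can try again.

We first show that $O(\log\log(1/\varepsilon))$ bits can give *one* agent a prescribed preference, although we cannot choose which agent. Either Bob can be led to favor the first action, or Alice can be led to favor the second.

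We then show that, after a message of similar length from Alice, some set $B$ of Bob's observations pushes all of her beliefs in one direction. If $B$ is likely, announcing it yields agreement. If $B$ is unlikely, Bob uses the observations in $B$ to imitate a randomly chosen conversation. The possibility of imitation then fixes Alice's preference, and the real conversation is free to steer Bob. Applying this device once on each side resolves both cases of the first step.

The double logarithm has a simple origin. The relevant cut norms range over $O(\log(1/\varepsilon))$ dyadic scales, and each message essentially names one scale.

### C. Related works

Aumann [3] proved that posteriors which are common knowledge must coincide, and Geanakoplos and Polemarchakis [4] showed that repeated announcements lead to this outcome. Cave [5] and Bacharach [6] treated decisions in place of posteriors. In the spirit of the no-trade theorem of Milgrom and Stokey [7], Sebenius and Geanakoplos [8] showed that if two agents keep announcing whether they accept opposite sides of a bet, then one of them eventually declines. These results give no bound independent of the size of the observation spaces.

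Aaronson [1] showed that $O(1/(\varepsilon^2\delta))$ bits bring two expectations within $\varepsilon$ of each other, and that $\Omega(\log(1/\varepsilon))$ bits can be necessary. His attenuated protocol shows, on particular examples, that announcing one's belief need not be the fastest route to agreement. The bound of Collina et al. [2] uses a slightly different stopping condition from ours, but their argument applies to our definition too. It covers any number of actions and agents who are only calibrated, whereas we require exact Bayesian updating. Bedaywi et al. [9] use cut norms to compute short protocols with high utility, which is a different objective from agreement.

We use the factorization of randomized protocols [10], the cut norm of Frieze and Kannan [11], and a random-sign argument of Littlewood [12]. Obtaining regularity by maximizing a normalized density goes back to Erdős and Simonovits [13]. Lemma 5 can be viewed as an accelerated form of the dialogue in [8].

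### D. Notation

Logarithms are to base 2, and constants in $O(\cdot)$ are absolute unless stated otherwise. The sets $\mathsf X$ and $\mathsf Y$ are finite, and we call their elements rows and columns. For an $\mathsf X\times\mathsf Y$ matrix $F$, we write
$$(Fq)(x)=\sum_yF(x,y)q(y),\qquad (pF)(y)=\sum_xp(x)F(x,y),\qquad F(p,q)=\sum_xp(x)(Fq)(x),$$
and $F(A,B)=F(\mathbf 1_A,\mathbf 1_B)$. A nonnegative matrix $\mu$ has total mass $|\mu|$, row sums $\mu_X$, and column sums $\mu_Y$.

## II. Protocols, rectangles, and the cut norm

Alice observes $X$ and Bob observes $Y$, where $(X,Y)\sim\mu$ is jointly distributed with a state $W$. The two actions $s\in\{-1,+1\}$ have utilities $U(s,W)\in[0,1]$. Define
$$u(x,y)=\mathbb E[U(+1,W)-U(-1,W)\mid X=x,Y=y],\qquad F(x,y)=u(x,y)\mu(x,y).$$
In a protocol, the bits sent so far determine who speaks next. Each bit may depend on the earlier bits and on the speaker's observation and private randomness. The transcript $\Pi$ therefore satisfies
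$$\mathbb P[\Pi=\pi\mid X=x,Y=y]=p_\pi(x)q_\pi(y).$$
Here $p_\pi(x)$ is the probability that Alice sends her bits of $\pi$ when she receives Bob's bits of $\pi$, and $q_\pi(y)$ is defined likewise. The final beliefs $a=\mathbb E[u(X,Y)\mid X,\Pi]$ and $b=\mathbb E[u(X,Y)\mid Y,\Pi]$ are
$$a=\frac{(Fq_\Pi)(X)}{(\mu q_\Pi)(X)},\qquad b=\frac{(p_\Pi F)(Y)}{(p_\Pi\mu)(Y)}.\tag{1}$$
They do not change if an agent also conditions on his or her own randomness.

A protocol with output $S=S(\Pi)\in\{-1,+1\}$ achieves *$(\varepsilon,\delta)$-agreement* if
$$\mathbb P[\,Sa<-\varepsilon\ \text{ or }\ Sb<-\varepsilon\,]\le\delta .$$
Let $C(\varepsilon,\delta)$ be the least $\ell$ such that every pair $(\mu,u)$ admits such a protocol with at most $\ell$ bits. Until the end of Section III, we fix $\varepsilon,\delta\in(0,\frac12]$ and set $L=\log\log(1/(\varepsilon\delta))$.

It is convenient to drop normalizations. An *instance* is a pair of matrices $(\mu,F)$ with $|F(x,y)|\le\mu(x,y)$. A *rectangle* is a pair $R=(p,q)$ of $[0,1]$-valued functions on $\mathsf X$ and $\mathsf Y$. It defines the restricted instance
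$$\mu_R(x,y)=p(x)\mu(x,y)q(y),\qquad F_R(x,y)=p(x)F(x,y)q(y).$$
Alice's error on $R$ for the action $s$ is
$$e_{\rm A}^s(R)=\sum_x p(x)(\mu q)(x)\,\mathbf 1\{s(Fq)(x)<-\varepsilon(\mu q)(x)\},$$
and Bob's error $e^s_{\rm B}(R)$ is defined symmetrically. Both depend only on $(\mu_R,F_R)$. By (1), $e_{\rm A}^s(p_\pi,q_\pi)=\mathbb P[\Pi=\pi,\ sa<-\varepsilon]$.

A family of rectangles $(p_i,q_i)_{i\le N}$ is *$\ell$-realizable* if some protocol with at most $\ell$ bits has distinct transcripts $\pi_i$ with $p_{\pi_i}=p_i$ and $q_{\pi_i}=q_i$. The protocol may have other transcripts as well. We use three constructions.

- **(R1)** If $\sum_ip_i\le1$ pointwise, the family is $(\lceil\log(N+1)\rceil+1)$-realizable. Alice sends $i$ with probability $p_i(x)$, and a null symbol with the remaining probability. Bob answers $1$ with probability $q_i(y)$. The same bound holds if $\sum_iq_i\le1$.
- **(R2)** If $(p_i,q_i)_i$ is $\ell$-realizable and each $(p_{ij},q_{ij})_j$ is $\ell'$-realizable, then $(p_ip_{ij},q_iq_{ij})_{i,j}$ is $(\ell+\ell')$-realizable, by concatenation.
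- **(R3)** Let $(p_i,q_i)_i$ be $\ell$-realizable, $B\subset\mathsf Y$, $0\le\eta\le\frac12$, and $g_i\ge0$ with $\sum_ig_i\le1$. Then $(p_i,\ \eta q_i+\frac12g_i\mathbf 1_B)_i$ is $(\ell+1)$-realizable.

To realize (R3), Bob tosses a private fair coin. On heads, he follows the original protocol and appends a bit that equals $1$ with probability $2\eta$. On tails, he picks the index $i$ with probability $g_i$, or no index with the remaining probability, and sends his bits of $\pi_i$ for as long as the conversation follows $\pi_i$. He appends $1$ exactly when the conversation was $\pi_i$ and $y\in B$. The transcripts $(\pi_i,1)$ have the required factors.

An instance is *$(\gamma,\ell)$-solvable* if there are an $\ell$-realizable family $(R_i)$ and signs $s_i$ such that
$$\sum_i|\mu_{R_i}|\ge\gamma|\mu|\qquad\text{and}\qquad\sum_i\big(e^{s_i}_{\rm A}(R_i)+e^{s_i}_{\rm B}(R_i)\big)\le\frac\delta4\sum_i|\mu_{R_i}|.$$

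**Lemma 1.** *If every instance is $(\gamma,\ell)$-solvable, then $C(\varepsilon,\delta)\le\ell\lceil(2/\gamma)\ln(2/\delta)\rceil$.*

*Proof.* Call $R_i$ good if its two errors sum to at most $\frac\delta2|\mu_{R_i}|$. By Markov's inequality, the good rectangles have total mass at least $\frac\gamma2|\mu|$. The agents run the realizing protocol, and stop with output $s_i$ if they reach a good $R_i$. Otherwise they repeat the procedure on the instance restricted to the rectangle of the conversation so far. The probability that $\lceil(2/\gamma)\ln(2/\delta)\rceil$ attempts all fail is at most $\delta/2$. The probability that the agents stop and do not agree is also at most $\delta/2$. ∎

The *cut norm* of $F$ is $\|F\|=\max_{A,B}|F(A,B)|$. By bilinearity, it also equals the maximum of $|F(p,q)|$ over rectangles. Hence, for every rectangle $R=(p,q)$,
$$\|F_R\|\le\|F\|,\qquad\sum_x|(Fq)(x)|\le2\|F\|,\qquad\sum_y|(pF)(y)|\le2\|F\|.\tag{2}$$
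The next lemma, a form of Littlewood's inequality [12], says that few disjoint sets of rows can each carry a fixed fraction of the cut norm.

**Lemma 2.** *Let $(p_i,q_i)_{i\le N}$ be rectangles such that the $p_i$ have disjoint supports and $|F(p_i,q_i)|\ge v>0$. Then $N\le48\|F\|^2/v^2$.*

*Proof.* Put $z_i=p_iF$, so that $\sum_y|z_i(y)|\ge v$. Let $\xi_i$ be independent uniform signs. Since $\sum_i\xi_ip_i$ is a difference of two $[0,1]$-valued functions, (2) gives $\sum_y|\sum_i\xi_iz_i(y)|\le4\|F\|$. For each $y$, the Khintchine and Cauchy–Schwarz inequalities give
$$\mathbb E\Big|\sum_i\xi_iz_i(y)\Big|\ge\Big(\frac13\sum_iz_i(y)^2\Big)^{1/2}\ge\frac1{\sqrt{3N}}\sum_i|z_i(y)|.$$
Summing over $y$ yields $4\|F\|\ge Nv/\sqrt{3N}$. ∎

Every definition and lemma in this paper has a *transpose*, obtained by exchanging rows with columns and Alice with Bob.

## III. Upper bound for two actions

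### A. Decomposition into flat instances

An instance is *row-flat with sign $s$* if there is a set $B\subset\mathsf Y$ such that
$$s(F\mathbf 1_B)(x)\ge\frac{\|F\|}{4|\mu|}\,\mu_X(x)\quad\text{for all }x,\qquad s(\mathbf 1F)(y)\ge0\quad\text{for all }y\in B.\tag{3}$$
Thus $B$ pushes every row toward $s$, with a strength comparable to the cut norm. The transposed notion is *column-flat*. We write $(\mu_A,F_A)$ for the restriction to the rectangle $(\mathbf 1_A,\mathbf 1)$.

**Lemma 3.** *Every instance either is $(\frac12,2)$-solvable, or has $O(\log(1/(\varepsilon\delta)))$ disjoint sets of rows $A_j$ such that each $(\mu_{A_j},F_{A_j})$ is row-flat and*
$$\sum_j|\mu_{A_j}|\ge2^{-20}|\mu|,\qquad\sum_j\sqrt{\|F_{A_j}\|}\le5\sqrt{\|F\|}.\tag{4}$$

*Proof.* Appendix A. ∎

By (R1), the rectangles $(\mathbf 1_{A_j},\mathbf 1)$ form an $O(L)$-realizable family.

### B. Steering one agent

We say that *Bob is $(\gamma,\kappa,\ell)$-steerable to $s$* if there is an $\ell$-realizable family $(R_i)$ such that
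$$e_{\rm B}^s(R_i)=0\ \text{ for all }i,\qquad\sum_i|\mu_{R_i}|\ge\gamma|\mu|,\qquad\sum_i\sqrt{\|F_{R_i}\|}\le\kappa\sqrt{\|F\|}.\tag{5}$$
Alice's preference is not constrained. The last condition limits how much the conversation can disturb it. We begin with a single rectangle.

**Lemma 4.** *Let $A\subset\mathsf X$, $\lambda>0$, $\psi:\mathsf Y\to[0,1]$, and $w=\sum_y\psi(y)\mu_Y(y)$. Suppose that $\lambda w\ge\|F\|/4$ and that*
$$s(\mathbf 1_AF)(y)\ge\lambda\psi(y)\mu_Y(y)\qquad\text{whenever }\psi(y)>0.$$
*Then some rectangle $R=(p,q)$ satisfies $q\le\psi$, $e_{\rm B}^s(R)=0$, and $|\mu_R|\ge w/64$.*

*Proof.* Take $p=\frac1{32}+\frac12\mathbf 1_A$ and $q(y)=\psi(y)\mathbf 1\{s(pF)(y)\ge0\}$, so that $e^s_{\rm B}(R)=0$. If $\psi(y)>0$ and $s(pF)(y)<0$, then
$$\tfrac12\lambda\psi(y)\mu_Y(y)<\tfrac1{32}|(\mathbf 1F)(y)|.$$
By (2), such columns contribute at most $\|F\|/(8\lambda)\le w/2$ to $w$. Therefore $|\mu_R|\ge\frac1{32}\cdot\frac w2$. ∎

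Applying Lemma 4 repeatedly, and removing the rows and columns used at each step, gives an alternative that holds in every instance.

**Lemma 5.** *For every instance and every sign $s$, either Bob is $(2^{-10},2^{13},O(L))$-steerable to $s$, or Alice is $(2^{-10},2^{13},O(L))$-steerable to $-s$.*

*Proof.* Appendix B. ∎

### C. From one agent to both

In a row-flat instance, steering Bob is enough.

**Lemma 6.** *Suppose that an instance is row-flat with sign $s$, and that Bob is $(\gamma,\kappa,\ell)$-steerable to $s$, where $\gamma\le1\le\kappa$. Then the instance is $(2^{-10}\delta^2\gamma^2/\kappa^2,\ \ell+2)$-solvable.*

*Proof.* We may assume that $|\mu|=1$ and $F\ne0$. Let $B$ be as in (3), and set
$$\eta=\frac{\delta\gamma}{128\kappa^2},\qquad\theta=\frac{\delta\eta\gamma}{8}=\frac{\delta^2\gamma^2}{2^{10}\kappa^2}.$$
By (3), both errors for the action $s$ vanish on $(\mathbf 1,\mathbf 1_B)$. If $\mu_Y(B)\ge\theta$, this rectangle proves the claim.

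Now assume $\mu_Y(B)<\theta$. Let $R_i=(p_i,q_i)$ satisfy (5), and define
$$g_i=\frac1\kappa\sqrt{\frac{\|F_{R_i}\|}{\|F\|}},\qquad q_i'=\eta q_i+\tfrac12g_i\mathbf 1_B,\qquad R_i'=(p_i,q_i').$$
Since $\sum_ig_i\le1$, the family $(R'_i)$ is $(\ell+1)$-realizable by (R3). Each $\mu_{R_i'}$ is the sum of a main part $\eta\mu_{R_i}$ and an imitation part $\frac12g_i\mu_{(p_i,\mathbf 1_B)}$. The main parts have total mass at least $\eta\gamma$, and the imitation parts have total mass at most $\theta/2$.

Bob's belief depends only on $p_i$, which is unchanged. The main parts therefore contribute nothing to his error, and
$$\sum_ie^s_{\rm B}(R'_i)\le\theta/2.\tag{6}$$

For Alice, let $D_i$ be the set of rows with $p_i(x)>0$ and $s(Fq'_i)(x)<0$. If $g_i=0$, then $F_{R_i}=0$ and $D_i$ is empty. Otherwise, by (3), every $x\in D_i$ satisfies
$$\eta\,|(Fq_i)(x)|>\tfrac18g_i\|F\|\,\mu_X(x).$$
Applying (2) to $F_{R_i}$ gives $\sum_xp_i(x)|(Fq_i)(x)|\le2\|F_{R_i}\|=2\kappa^2g_i^2\|F\|$. It follows that
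$$\sum_{x\in D_i}p_i(x)\mu_X(x)\le16\eta\kappa^2g_i .$$
The main part of $\mu_{R_i'}$ gives the row $x$ mass at most $\eta p_i(x)\mu_X(x)$, so
$$\sum_ie^s_{\rm A}(R'_i)\le16\eta^2\kappa^2+\theta/2.\tag{7}$$
By (6) and (7), the total error is at most $16\eta^2\kappa^2+\theta=\delta\eta\gamma/4$. The total mass is at least $\eta\gamma\ge\theta$, which completes the proof. ∎

### D. A doubly logarithmic upper bound

**Theorem 1.** *For all $\varepsilon,\delta\in(0,\frac12]$,*
$$C(\varepsilon,\delta)=O\Big(\frac1{\delta^2}\log\frac2\delta\cdot\log\log\frac1{\varepsilon\delta}\Big).$$

*Proof.* Every family below is $O(L)$-realizable, so we omit the length parameter.

*Step 1: in a column-flat instance, for each sign $s$, either the instance is $2^{-56}\delta^2$-solvable or Bob is $(2^{-10},2^{13})$-steerable to $s$.*

If $F=0$, the rectangle $(\mathbf 1,\mathbf 1)$ solves the instance, so assume $F\ne0$. If the instance is column-flat with sign $s$, then Lemma 4 with $\psi=\mathbf 1$ and $\lambda=\|F\|/(4|\mu|)$ shows that Bob is $(2^{-6},1)$-steerable to $s$. If it is column-flat with sign $-s$, we apply Lemma 5. The first alternative there is the desired conclusion. In the second, Alice is steerable to $-s$, and the transpose of Lemma 6 shows that the instance is $2^{-56}\delta^2$-solvable.

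*Step 2: in any instance, for each sign $s$, either the instance is $2^{-77}\delta^2$-solvable or Bob is $(2^{-31},2^{16})$-steerable to $s$.*

Apply the transpose of Lemma 3. Unless the instance is $\frac12$-solvable, we obtain column-flat pieces of total mass at least $2^{-20}|\mu|$. Pieces of total mass at least $2^{-21}|\mu|$ satisfy the same alternative in Step 1. We compose these pieces with their families by (R2). In the solvable case, the error bounds add. In the steerable case, Bob's errors remain zero, and by (4) the square roots of the cut norms sum to at most $5\cdot2^{13}\sqrt{\|F\|}$.

*Step 3: every row-flat instance is $2^{-104}\delta^2$-solvable.*

Let $s$ be its sign and apply Step 2. If Bob is steerable to $s$, apply Lemma 6.

*Step 4: every instance is $2^{-124}\delta^2$-solvable.*

This follows from Lemma 3, Step 3, and (R2). The resulting protocol has at most three messages of length $O(L)$ and $O(1)$ further bits. Lemma 1 now gives the theorem. ∎

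**Remark 1.** We have not optimized the constants. The protocol is built from the prior using exact maximizers of cut-type quantities, and we make no claim of computational efficiency.

## IV. Lower bound for two actions

In the following example, the observations are almost always equal. The beliefs are governed by the rare event that they differ.

**Example 1 (Rare mismatches with growing stakes).** Let $n\ge2$, $\mathsf X=\mathsf Y=\{1,\dots,n\}$, and $M=n^4$. Define
$$\mu(x,y)=\Big(1-\frac1n\Big)\frac{\mathbf 1\{x=y\}}n+\frac1{n^3},\qquad u(x,y)=\begin{cases}M^{y-n},&x<y,\\0,&x=y,\\-M^{x-n},&x>y.\end{cases}$$

**Theorem 2.** *In Example 1, every protocol with at most $\ell$ bits satisfies*
$$\mathbb P\big[a>n^{-4n}\ \text{ and }\ b<-n^{-4n}\big]\ge1-\frac{3\cdot2^\ell}{n}.\tag{8}$$

*Proof.* Fix a transcript with rectangle $(p,q)$, and call $z\in\{1,\dots,n\}$ heavy if $p(z)q(z)\ge n^{-2}$. Suppose that $z<z'$ are both heavy. Then $q(z')\ge n^{-2}$, so
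$$(Fq)(z)=\frac1{n^3}\Big(\sum_{y>z}M^{y-n}q(y)-M^{z-n}\sum_{y<z}q(y)\Big)\ge\frac{M^{z-n}}{n^3}\Big(\frac M{n^2}-n\Big)>n^{-4n}.$$
Likewise, $p(z')\ge n^{-2}$ gives $(pF)(z)<-n^{-4n}$. The denominators in (1) are at most $1$. Hence the event in (8) occurs whenever $X=Y=z$ and $z$ is heavy but is not the largest heavy value.

Since $\mu(z,z)\le1/n$, the probability that this transcript occurs with $X=Y$ equal to one of the remaining values is at most $\frac1n(1+n\cdot n^{-2})\le\frac2n$. There are at most $2^\ell$ transcripts, and $\mathbb P[X\ne Y]\le1/n$. Adding these contributions proves (8). ∎

**Corollary 1.** *For $\delta\in(0,1)$ and all sufficiently small $\varepsilon$,*
$$C(\varepsilon,\delta)\ge\log\log\frac1\varepsilon-\log\log\log\frac1\varepsilon-\log\frac1{1-\delta}-O(1).$$
*In particular, $C(\varepsilon,\delta)=\Theta(\log\log(1/\varepsilon))$ for every fixed $\delta\in(0,1)$.*

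*Proof.* Let $n$ be the largest integer with $n^{-4n}\ge\varepsilon$, so that $n+1>\log(1/\varepsilon)/(4\log\log(1/\varepsilon))$. On the event in (8), neither action is acceptable to both agents. Thus $(\varepsilon,\delta)$-agreement requires $2^\ell\ge(1-\delta)n/3$. The matching upper bound follows from Theorem 1, since $C(\varepsilon,\delta)$ is nonincreasing in $\delta$. ∎

**Remark 2.** Consider a bet in which Bob pays Alice $u(X,Y)$. Both agents expect to gain more than $\varepsilon$ exactly when $a>\varepsilon$ and $b<-\varepsilon$. Agreement excludes this event, and Theorem 2 bounds its probability from below. So $\Theta(\log\log(1/\varepsilon))$ bits are also necessary and sufficient to reduce its probability to a fixed $\delta$. This is a sharp quantitative form of the conclusion of [8], for agents who follow a prescribed protocol.

## V. More than two actions

Now let there be $K\ge3$ actions with utilities $U(k,W)\in[0,1]$. An agent's belief is the conditional expectation of the vector $(U(k,W))_{k\le K}$. It lies in the closed convex hull $\mathcal V$ of the possible utility vectors. A protocol achieves $(\varepsilon,\delta)$-agreement if, with probability at least $1-\delta$, its output is within $\varepsilon$ of optimal for both final beliefs. We say that the problem has *margin* $g\in(0,1]$ if the largest coordinate of every $v\in\mathcal V$ exceeds its third largest coordinate by at least $g$.

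**Theorem 3.** *If the problem has margin $g$, then for every prior and all $\varepsilon,\delta\in(0,\frac12]$, the agents can achieve $(\varepsilon,\delta)$-agreement with*
$$O\Big(\frac{K}{g^2\delta^2}\Big(K\log\frac1{g\delta}+C(\varepsilon,\delta/2)\Big)\Big)$$
*bits.*

*Proof.* We combine Theorem 1 with the martingale argument of [1]. Put $\tau=g\delta/32$, and fix a $\tau$-net of $\mathcal V$ in $\|\cdot\|_\infty$, consisting of at most $\lceil1/\tau\rceil^K$ points of $\mathcal V$. The protocol runs in blocks. Let $a_j$ and $b_j$ be the belief vectors after block $j$.

In block $j$, the agents first announce net points $\hat a$ and $\hat b$ within $\tau$ of $a_{j-1}$ and $b_{j-1}$. Let $k$ and $k'$ index the two largest coordinates of $\hat a$. The agents then run an $(\varepsilon,\delta/2)$-agreement protocol for these two actions, with the current conditional law of $(X,Y)$ as the prior.

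The sequences $(a_j)$ and $(b_j)$ are martingales in $[0,1]^K$, so
$$\sum_j\mathbb E\big[\|a_j-a_{j-1}\|_2^2+\|b_j-b_{j-1}\|_2^2\big]\le K.$$
Some index $j\le\lceil K/\tau^2\rceil$ therefore has a summand of at most $\tau^2$. This index is determined by the prior, and the protocol ends with the output of that block. For this block,
$$\mathbb E\|a_j-\hat a\|_\infty\le2\tau,\qquad\mathbb E\|b_j-\hat b\|_\infty\le2\tau.$$
The transcript $\Pi$ determines $\hat a$ and $\hat b$, and $\mathbb E[a_j\mid\Pi]=\mathbb E[b_j\mid\Pi]$. Jensen's inequality then gives $\mathbb E\|\hat a-\hat b\|_\infty\le4\tau$, and hence $\mathbb E\|b_j-\hat a\|_\infty\le6\tau$.

By Markov's inequality, both $a_j$ and $b_j$ are within $g/2$ of $\hat a$, except with probability $16\tau/g=\delta/2$. In that case, the margin condition implies that each agent has an optimal action in $\{k,k'\}$. Except with a further probability $\delta/2$, each agent finds the output within $\varepsilon$ of the better of these two actions. ∎

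**Example 2 (Decisions about a binary state).** Let $W\in\{0,1\}$, and fix a finite set of actions and a utility function such that no action is optimal in both states. Binary hypothesis testing with arbitrary positive error costs, with or without the option of abstaining, is of this form.

**Corollary 2.** *In Example 2, for every fixed $\delta\in(0,1)$, the number of bits needed for $(\varepsilon,\delta)$-agreement under the least favorable prior is $\Theta(\log\log(1/\varepsilon))$. The constants depend on $\delta$ and on the utility function.*

*Proof.* Let $V(r)$ be the optimal expected utility when $W=1$ has probability $r$. This function is convex and piecewise linear on $[0,1]$.

For the upper bound, keep one action for each maximal linear piece of $V$. This leaves $V$ unchanged, and at most two of the retained actions are optimal at any $r$. If only two actions remain, Theorem 1 applies. Otherwise the reduced problem has a positive margin by compactness, and Theorem 3 applies.

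For the lower bound, note that $V$ is not affine, because no action is optimal in both states. Its slope therefore jumps by some $\Delta>0$ at a point $c\in(0,1)$. Put $\omega=\min\{c,1-c\}$, draw $(X,Y)$ as in Example 1, and let
$$\mathbb P[W=1\mid X,Y]=c+\omega\,u(X,Y).$$
On the event in (8), the agents' posterior probabilities lie on opposite sides of $c$, each at distance more than $\omega n^{-4n}$. The expected utility of any action is a line lying below $V$. Its slope is either at least $\Delta/2$ below the right slope of $V$ at $c$, or at least $\Delta/2$ above the left slope. Hence one of the agents has regret more than $\Delta\omega n^{-4n}/2$ for that action. Choosing $n$ as in Corollary 1, with $2\varepsilon/(\Delta\omega)$ in place of $\varepsilon$, completes the proof. ∎

## VI. Conclusion

We have determined how the communication needed for two Bayesian agents to agree on a binary decision depends on the tolerance.

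- For every prior and fixed $\delta$, $O(\log\log(1/\varepsilon))$ bits suffice (Theorem 1), compared with the earlier bound $O(1/\varepsilon)$.
- This rate is optimal, even if the agents only need to rule out a bet that looks profitable to both (Theorem 2 and Corollary 1).
- The upper bound extends to finite decision problems with a positive margin (Theorem 3). The rate is tight for every fixed finite decision problem about a binary state with no dominant action (Corollary 2).

We have not determined the optimal dependence on $\delta$, or whether private randomness is needed. We also leave open problems in which three actions can tie, such as ternary hypothesis testing.

## Appendix A: Proof of Lemma 3

Assume $|\mu|=1$ and discard rows of zero mass. We partition the rows greedily. At step $t$, choose a nonempty set $A_t$ of unused rows, a set $B_t\subset\mathsf Y$, and a sign $s_t$ that maximize
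$$\frac{sF(A,B)}{\mu_X(A)^{1/4}}.$$
Write $m_t=\mu_X(A_t)$ and $v_t=s_tF(A_t,B_t)$, so that $0\le v_t\le m_t$. For every set $A$ of rows unused at the start of step $t$, and every $B$,
$$|F(A,B)|\le v_t\big(\mu_X(A)/m_t\big)^{1/4}.\tag{A.1}$$
In particular, $\|F_{A_t}\|=v_t$.

*Each piece is row-flat.* For $x\in A_t$, apply (A.1) to $A_t\setminus\{x\}$ and use $(1-z)^{1/4}\le1-z/4$. This gives
$$s_t(F\mathbf 1_{B_t})(x)\ge v_t-v_t\Big(1-\frac{\mu_X(x)}{m_t}\Big)^{1/4}\ge\frac{v_t\,\mu_X(x)}{4m_t}.$$
Also $s_t(\mathbf 1_{A_t}F)(y)\ge0$ for $y\in B_t$, since otherwise deleting $y$ would increase the objective. Thus (3) holds for $(\mu_{A_t},F_{A_t})$.

*There are few pieces at each scale.* Say that a piece with $v_t>0$ has type $(k,j)$ if $v_t\in(2^{-k-1},2^{-k}]$ and $m_t\in(2^{-j-1},2^{-j}]$. Necessarily $0\le j\le k$. Suppose that $N$ pieces have a given type. Let $A_t$ be the first of them and $E$ their union. Then $\mu_X(E)\le2Nm_t$, so (A.1) gives $\|F_E\|\le v_t(2N)^{1/4}$. Lemma 2, applied to $F_E$ with $v=v_t/2$, yields $N\le192\sqrt{2N}$. Therefore
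$$N<2^{17}.\tag{A.2}$$

*The small scales.* Let $k_0$ be the least positive integer with $(k_0+2)2^{18-k_0}\le\varepsilon\delta/32$, so that $k_0=O(\log(1/(\varepsilon\delta)))$. Let $Z$ be the union of the pieces with $v_t\le2^{-k_0}$. By the triangle inequality and (A.2),
$$\|F_Z\|\le2^{17}\sum_{k\ge k_0}(k+1)2^{-k}=(k_0+2)2^{18-k_0}\le\frac{\varepsilon\delta}{32}.$$
By (2), each agent's error on the rectangle $(\mathbf 1_Z,\mathbf 1)$, for either action, is at most $2\|F_Z\|/\varepsilon\le\delta/16$. If $\mu_X(Z)\ge\frac12$, the instance is therefore $(\frac12,2)$-solvable.

*The remaining scales.* Suppose that $\mu_X(Z)<\frac12$. For each $k<k_0$ that occurs, keep one piece of largest mass among those with first index $k$. If this piece has type $(k,j)$, then by (A.2) all pieces with first index $k$ have total mass at most $2^{17}\cdot2^{1-j}$. This is at most $2^{19}$ times the mass of the kept piece. The kept pieces thus have total mass at least $2^{-20}$.

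Their cut norms lie in distinct dyadic intervals and do not exceed $\|F\|$. The square roots of these norms therefore sum to at most
$$\Big(1+\frac1{1-2^{-1/2}}\Big)\sqrt{\|F\|}\le5\sqrt{\|F\|},$$
which proves (4). ∎

## Appendix B: Proof of Lemma 5

Assume $|\mu|=1$. Replacing $F$ by $sF$, we may also assume $s=+1$. We construct pointwise nonincreasing rectangles $(P_t,Q_t)$, starting from $(P_0,Q_0)=(\mathbf 1,\mathbf 1)$. Let $(\mu_t,F_t)$ be the corresponding restricted instances, and let $\Lambda_t=\|F_t\|$, which is nonincreasing by (2). We stop at the first $T$ such that $|\mu_T|<\frac12$ or $\Lambda_T\le\varepsilon/4$.

*One step.* For $t<T$, choose $A_t$, $B_t$, and $s_t$ with $s_tF_t(A_t,B_t)=\Lambda_t$. Define
$$h(x)=s_t(F_t\mathbf 1_{B_t})(x)\mathbf 1_{A_t}(x),\qquad h'(y)=s_t(\mathbf 1_{A_t}F_t)(y)\mathbf 1_{B_t}(y).$$
By maximality, both functions are nonnegative, and each sums to $\Lambda_t$. Let $\rho=h/\mu_{t,X}$ and $\rho'=h'/\mu_{t,Y}$, with $0/0=0$. Let $\lambda_t>0$ be the largest $\lambda$ such that
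$$\sum_{x:\,\rho(x)\ge\lambda}h(x)\ge\frac{\Lambda_t}2\qquad\text{or}\qquad\sum_{y:\,\rho'(y)\ge\lambda}h'(y)\ge\frac{\Lambda_t}2.\tag{B.1}$$
Set $\varphi_t=\min\{1,\rho/\lambda_t\}$, $\psi_t=\min\{1,\rho'/\lambda_t\}$, and
$$P_{t+1}=P_t(1-\varphi_t),\qquad Q_{t+1}=Q_t(1-\psi_t).$$

By the maximality of $\lambda_t$, the rows with $\rho\le\lambda_t$ carry at least half of $h$, and the columns with $\rho'\le\lambda_t$ carry at least half of $h'$. With $w_t=\Lambda_t/\lambda_t$, this gives
$$\frac{w_t}2\le\sum_x\varphi_t(x)\mu_{t,X}(x)\le w_t,\qquad\frac{w_t}2\le\sum_y\psi_t(y)\mu_{t,Y}(y)\le w_t.\tag{B.2}$$
In particular,
$$|\mu_t|-|\mu_{t+1}|\le2w_t.\tag{B.3}$$

*The cut norm decays geometrically.* Suppose that steps $t,\dots,t+N-1$ are carried out and $\Lambda_{t+N}>\Lambda_t/2$. One of the two conditions in (B.1), say the first, holds in at least $N/2$ of these steps. For such a step $r$, let $H_r=\{x:\varphi_r(x)=1\}$. On $H_r$ we have $P_r>0$ and $P_{r+1}=0$, so these sets are disjoint. Moreover,
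$$\Big|F_t\Big(\mathbf 1_{H_r}\frac{P_r}{P_t},\ \mathbf 1_{B_r}\frac{Q_r}{Q_t}\Big)\Big|=|F_r(H_r,B_r)|\ge\frac{\Lambda_r}2>\frac{\Lambda_t}4 .$$
Lemma 2 gives $N/2\le768$. Thus $\Lambda_t$ halves at least once in every $1537$ steps. Since $\Lambda_0\le1$, it follows that
$$T=O(\log(1/\varepsilon)),\qquad\sum_{t<T}\sqrt{\Lambda_t}\le\frac{1537}{1-2^{-1/2}}\sqrt{\|F\|}\le2^{13}\sqrt{\|F\|}.\tag{B.4}$$

*Case 1: $|\mu_T|\ge\frac12$.* Then $\Lambda_T\le\varepsilon/4$. The columns with $(\mathbf 1F_T)(y)<-\varepsilon\mu_{T,Y}(y)$ have $\mu_T$-mass at most $\Lambda_T/\varepsilon\le\frac14$. Deleting them from $(P_T,Q_T)$ leaves a rectangle of mass at least $\frac14$ on which $e^{+1}_{\rm B}$ vanishes. Hence Bob is $(\frac14,1,2)$-steerable to $+1$.

*Case 2: $|\mu_T|<\frac12$.* By (B.3), $\sum_{t<T}w_t\ge\frac14$, so the steps of one sign contribute at least $\frac18$ to this sum.

Suppose that these are the steps with $s_t=+1$. For each of them, (B.2) shows that Lemma 4 applies to the instance $(\mu_t,F_t)$ with $A_t$, $\lambda_t$, and $\psi_t$. Multiplying the resulting rectangle by $(P_t,Q_t)$ gives a rectangle $R_t=(p_t,q_t)$ in the original instance such that
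$$e_{\rm B}^{+1}(R_t)=0,\qquad|\mu_{R_t}|\ge\frac{w_t}{128},\qquad\|F_{R_t}\|\le\Lambda_t,\qquad q_t\le Q_t\psi_t=Q_t-Q_{t+1}.$$
The last inequality implies $\sum_tq_t\le1$. By (R1) and (B.4), this family is $O(L)$-realizable and satisfies (5) with $\gamma=2^{-10}$ and $\kappa=2^{13}$. So Bob is steerable to $+1$.

If instead the steps with $s_t=-1$ contribute at least $\frac18$, the transposed argument, with $B_t$ and $\varphi_t$, shows that Alice is steerable to $-1$ with the same parameters. ∎
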